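\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\red}{/\!\!/}

\begin{document}

\title[Reduction with arbitrary modular weights]{Reduction of $b^m$-symplectic manifolds for proper actions with arbitrary modular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

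\begin{abstract}
Matveeva and Miranda proved that the reduction of a $b^m$-symplectic manifold by a locally free action with non-zero highest modular weight is a symplectic orbifold. Brieva, Dancer and Miranda recently treated non-free actions of compact connected groups, under further hypotheses along the critical set. In this article we determine the reduced space of every proper $b^m$-Hamiltonian action, with no assumption on the stabilizers, the symplectic leaves or the modular weights. The answer is governed by the index $k$ of the last non-zero modular weight. The reduced space is stratified by symplectic manifolds if $k=m$, by Poisson manifolds of corank two if $0<k<m$, and by $b^m$-symplectic manifolds if $k=0$. For $k>0$, the forms on the neighbouring reduced spaces have a pole of order exactly $m-k$. We also prove a reduction theorem for critical sets with normal crossings. All these results come from a single slice theorem.
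\end{abstract}

\maketitle

\section{Introduction}

A symmetry of a Hamiltonian system can be used twice: once to fix the conserved quantities, and once more to divide by the group. Marsden and Weinstein \cite{MW} showed that for a free action the outcome is a symplectic manifold. By the work of Sjamaar--Lerman \cite{SL} and Bates--Lerman \cite{BL}, properness of the action is enough to obtain a space stratified by symplectic manifolds. Our purpose is to reach the same generality when the symplectic form has poles.

A $b^m$-symplectic form has a pole of order $m$ along a hypersurface $Z=\{t=0\}$. Its moment maps may be singular too, and the polar part of $d\mu$ is $\sum_{j=1}^m a_j\,dt/t^j$ for some $a_1,\dots,a_m\in\fg^*$, the \emph{modular weights}. Matveeva and Miranda \cite{MM} introduced a reduction at a level ``at infinity'', which lies inside $Z$. They proved that if $a_m\neq0$ and the action is locally free, then the quotient is a symplectic orbifold, isomorphic to a reduction of a symplectic leaf of $Z$. Their proof uses a slice theorem for compact groups that split, up to a finite cover, as $S^1\times H$; for $m=1$ see also \cite{BKM}. When all the weights vanish, free reduction is covered by \cite{MPR}, and for $m=1$ by \cite{GZ}. Lin, Loizides, Sjamaar and Song \cite{LLSS} proved a regular reduction theorem for symplectic Lie algebroids which allows reduction at the poles of a moment map.

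The closest work on non-free actions is that of Brieva, Dancer and Miranda \cite{BDM}, who consider compact connected groups. If $a_m\ne0$ on a compact component of $Z$ with a compact leaf, they identify the quotient with the Sjamaar--Lerman reduction of that leaf by its stabilizer. If all the weights vanish and the action is free on $Z\cap\mu^{-1}(0)$, they obtain a stratified $b^m$-symplectic space. They also show that these two are the only possible patterns of weights on a compact component, and point out that intermediate ones may occur otherwise.

Here we keep only the hypothesis that the action is proper. Let the \emph{order} of a component of $Z$ be the largest $k$ with $a_k\neq0$, or $0$ if there is none. We show that at a point coming from this component the reduced space has the following local model, in which $V\red K$ is a linear symplectic quotient by a compact group.
\[
\begin{array}{c|c|c}
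\text{order}&\text{local model}&\text{strata}\\ \hline
k=m& V\red K&\text{symplectic}\\
0<k<m& (\R^2,0)\times V\red K&\text{Poisson of corank two}\\
k=0& (\R^2,t^m\partial_t\wedge\partial_s)\times V\red K& b^m\text{-symplectic}
\end{array}
\]
The first and last rows contain the reduction theorems quoted from \cite{MM,BDM}, without their compactness and freeness assumptions. The middle row is a regime that those theorems do not cover. In it, the space at infinity is the limit of ordinary reduced spaces whose forms have a pole of order exactly $m-k$.

We then let $Z$ have normal crossings, a setting studied in \cite{GLPR,LLSS2,HSS}. We compute the reduction along each stratum of $Z$ and characterize when it is symplectic. Linear relations among the weights of different branches now produce singularities even for free actions. We prove that the closure of the reduced space is nevertheless always Whitney stratified by Poisson manifolds. In this last statement, and only there, the strata are of an arbitrary finite class $C^q$ rather than $C^\infty$.

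The strategy, which is to derive the structure of the quotient from a normal form around an orbit, is that of \cite{SL,BL}. Our normal form extends the one of Marle and Guillemin--Sternberg \cite{Ma,GS}, and we prove it by Moser's path method, whose use for singular forms is well established (see \cite{Sc,LLSS}). The point is to treat the tangent space to the orbit and the singular directions $t^m\partial_t$ together, as one subspace. No splitting of the group or of $Z$ is then needed.

\medskip
\textbf{Organization of this paper:} Section \ref{sec:prel} fixes the definitions, and Section \ref{sec:ex} gives three examples. The slice theorem is proved in Section \ref{sec:slice}. Section \ref{sec:red} contains the main result, Theorem \ref{th:main}, whose short form is:
\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}\emph{The reduction of a $b^m$-symplectic manifold by \textbf{any proper} $b^m$-Hamiltonian action is a stratified Poisson space. It is symplectic over the critical set \textbf{exactly where} the highest modular weight is non-zero.}\end{minipage}}
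\end{center}
In Section \ref{sec:limit} we compare the reduction at infinity with the reductions at finite levels. Section \ref{sec:nc} deals with normal crossings.

\section{Preliminaries}\label{sec:prel}

Manifolds and Lie groups are second countable, and need not be compact or connected. We write $G_0$ for the identity component of $G$ and $\fk^\circ$ for the annihilator of a subspace $\fk\subset\fg$. For a $\fg^*$-valued function $\mu$ we put $\mu^\xi=\langle\mu,\xi\rangle$.

\subsection{$b^m$-Symplectic manifolds}
The slice theorem is no harder to prove with crossings, so we allow them from the start.

\begin{definition}
A \textbf{divisor} on $M$ is a closed set $Z$ with a maximal atlas of \textbf{adapted charts} $(t_1,\dots,t_r,x)$ of $M$, $r\geq0$, in which $Z=\{t_1\cdots t_r=0\}$ and each $t_i$ carries a multiplicity $m_i\ge1$. Near a point of two adapted charts, the coordinates $t_i$ and $t_i'$ vanishing at that point must, after reordering, have equal multiplicities and satisfy
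\begin{equation}\label{eq:change}
t_i'=\pm t_i+t_i^{m_i}f_i,\qquad f_i\text{ smooth}.
\end{equation}
The \textbf{depth} of a point is the number of $t_i$ that vanish there.
\end{definition}

The fields $e_i=t_i^{m_i}\partial_{t_i}$ and $\partial_{x_l}$ are local frames of a vector bundle $E$, and $E$-forms are sections of $\bigwedge E^*$. We fix a closed non-degenerate $E$-form $\omega$ of degree two. It defines a Poisson bracket on $C^\infty(M)$ by $\{f,h\}=\omega(X_f,X_h)$, where $\iota_{X_f}\omega=df$.

We call $(M,Z,\omega)$ a \textbf{$b^m$-symplectic manifold} if $Z$ is a co-oriented hypersurface without crossings, of multiplicity $m$. The atlas then amounts to the usual $(m-1)$-jet of a defining function \cite{Sc}. Group actions are understood to preserve the atlas and, on a $b^m$-symplectic manifold, the co-orientation.

The flow $\varphi_u$ of a time-dependent section of $E$ preserves the atlas. Indeed, along the flow $\dot t_i$ is a smooth multiple of $t_i^{m_i}$. Hence $t_i\circ\varphi_u$ is a smooth multiple of $t_i$, and integrating in $u$ gives \eqref{eq:change}.

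\subsection{Moment maps and their zero level}
Put $\ell_1(t)=\log|t|$ and $\ell_j(t)=t^{1-j}/(1-j)$ for $j\ge2$, so that $d\ell_j=dt/t^j$.

\begin{definition}[cf. \cite{MM}]
An action of $G$ preserving $\omega$ is \textbf{$b^m$-Hamiltonian} if it has an equivariant map $\mu:M\setminus Z\to\fg^*$ with $\iota_{\xi_M}\omega=d\mu^\xi$ such that, in a small adapted chart centred at any point $p$,
\begin{equation}\label{eq:mu}
\mu=\gamma(t)+\mu_0,\qquad \gamma(t)=\sum_{i=1}^r\gamma_i(t_i),\qquad \gamma_i=\sum_{j=1}^{m_i}a_{ij}\,\ell_j ,
\end{equation}
with $\mu_0$ smooth. The constants $a_{ij}\in\fg^*$ are the \textbf{modular weights}. The \textbf{order} $k_i$ of the $i$-th branch is the largest $j$ with $a_{ij}\ne0$, and $b_i=a_{ik_i}$ is its \textbf{leading weight}. If $\gamma_i=0$ we set $k_i=0$ and $b_i=0$. When $r=1$ we omit the index $i$.
\end{definition}

Since $d\mu^\xi$ is an $E$-form, $\xi_M$ is a section of $E$. By equivariance $\mu^{[\xi,\zeta]}=\omega(\xi_M,\zeta_M)$, which is smooth. Therefore
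\begin{equation}\label{eq:central}
a_{ij}|_{[\fg,\fg]}=0 .
\end{equation}
Set $A_p=\spn\{a_{ij}\}$ and $B_p=\spn\{b_i\}$. Under \eqref{eq:change} we have $\ell_j(t_i')=\pm\ell_j(t_i)$ plus a smooth function, which vanishes on $t_i=0$ if $j<m_i$. So the weights are well defined up to sign, and $\mu_0(p)$ is well defined modulo the highest weights $a_{im_i}$, which lie in $B_p$.

\begin{definition}
The \textbf{zero level} and the \textbf{reduced space} are
\[
N=\{p\in M:\mu_0(p)\in B_p\},\qquad M\red G=N/G .
\]
\end{definition}

Where $\mu$ is smooth, $N=\mu^{-1}(0)$. On a component of a smooth $Z$ with $a_m\ne0$, the set $N$ is given by $\mu_0|_{\ker a_m}=0$, and it is the level $\mu^{-1}(\mathbf 0)$ of \cite{MM,BDM}. In the chart \eqref{eq:mu}, the function $\mu_0$ takes values in $A_p$ on $N$, so
\begin{equation}\label{eq:closure}
\mu_0(p)\in A_p\quad\text{for all }p\in\overline N .
\end{equation}

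\begin{remark}
Working at zero is no restriction. For $\lambda\in\fg^*$, give the coadjoint orbit $\mathcal O_{-\lambda}$ the manifold structure of $G/G_\lambda$. If $G$ acts properly on $M$, it acts properly on $M\times\mathcal O_{-\lambda}$, with the same weights. The reduced space of this product is $\{p:\mu_0(p)\in\lambda+B_p\}/G_\lambda$. So our results apply at every level, finite or infinite.
\end{remark}

We use the path method in the following form.

\begin{lemma}\label{le:moser}
Let $\sigma_u$ be a smooth family of invariant symplectic $E$-forms with moment maps $J_u$. Let $\kappa_u$ be a smooth family of invariant $E$-forms of degree one with
\[
\partial_u\sigma_u=d\kappa_u,\qquad \partial_uJ_u^\xi=-\kappa_u(\xi_M).
\]
Define $X_u$ by $\iota_{X_u}\sigma_u=-\kappa_u$. Its flow is equivariant and, where defined, pulls $(\sigma_u,J_u)$ back to $(\sigma_0,J_0)$.
\end{lemma}

\begin{proof}
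The field $X_u$ is invariant, $\mathcal L_{X_u}\sigma_u=-d\kappa_u$, and $X_u(J^\xi_u)=\sigma_u(\xi_M,X_u)=\kappa_u(\xi_M)$.
\end{proof}

\subsection{Stratified Poisson spaces}
From now on the action is proper and $b^m$-Hamiltonian. A function on a subset $X\subset M/G$ is smooth if it is locally the restriction of an element of $C^\infty(M)^G$. If the Hamiltonian flows of invariant functions preserve $X$, the Poisson bracket restricts to $X$. These flows are equivariant and preserve the atlas and $\mu$, so they preserve $N$, $\overline N$, the depth and the orbit type.

By Palais' slice theorem \cite{Pa}, $M/G$ is locally $S/K$, where $S$ is a ball in a representation of a compact group $K$. Generators of the invariant polynomials embed $S/K$ in some $\R^d$ as a semialgebraic set. We call this a \emph{Hilbert chart}. By Schwarz's theorem \cite{Sch}, two Hilbert charts differ locally by an ambient diffeomorphism once zero coordinates are added (see \cite{Pf}). Submanifolds of $M/G$ and Whitney's condition (b) therefore have an intrinsic meaning.

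A \textbf{Whitney stratification} of a locally closed set $X\subset M/G$ is a locally finite partition into connected submanifolds satisfying condition (b). The frontier condition then follows \cite{GWPL}. If the Hamiltonian flows preserve the strata, these are Poisson manifolds, and we call $X$ a \textbf{stratified Poisson space}. It is \textbf{stratified symplectic} if all its strata are symplectic. An \textbf{isomorphism} is a homeomorphism preserving smooth functions, brackets and strata.

The basic example is $V\red K=\Phi^{-1}(0)/K$, where $(V,\omega_V)$ is a symplectic representation of a compact group $K$ and $\Phi:V\to\fk^*$ is its quadratic moment map \cite{SL}. Local models are always meant in a neighbourhood of their origin.

\section{Motivating examples}\label{sec:ex}

\begin{example}[An intermediate order]\label{ex:mid}
Let $0<k<m$, and let the circle rotate the angle $\vartheta$ in
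\[
M=\R^3\times S^1,\qquad \omega=\frac{dt}{t^m}\wedge ds+d\vartheta\wedge\Big(dy+\frac{dt}{t^k}\Big).
\]
The moment map is $\ell_k(t)+y$, so the order is $k$ and $Z\subset N$. We have $\{y,s\}=-t^{m-k}$, so $Z/S^1$ is the plane with the zero bracket. This regime is set aside in \cite[\S5]{MM} on the grounds that the generators vanish along $Z$, but here the action is free.
\end{example}

\begin{example}[Dense leaves]\label{ex:dense}
Let $\mathbb T^2$ act by translations on
\[
M=\R^2\times\mathbb T^2,\qquad \omega=(d\vartheta_1+\sqrt2\,d\vartheta_2)\wedge\frac{dt}{t^m}+d\vartheta_2\wedge dy .
\]
Then $\mu=\ell_m(t)(1,\sqrt2)+(0,y)$. Every symplectic leaf of $Z$ is dense in $Z$, and its stabilizer is a dense line in $\mathbb T^2$. No splitting $S^1\times H$ has $H$ tangent to the leaves. Still, $N\cap Z=\{t=y=0\}$ is one orbit, and its quotient is a point.
\end{example}

\begin{example}[A crossing]\label{ex:cusp}
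On $(\R\times S^1)^2$ take $\omega=\sum_i d\vartheta_i\wedge dt_i/t_i$ and the free circle action generated by $2\partial_{\vartheta_1}-3\partial_{\vartheta_2}$. Then $\mu=2\log|t_1|-3\log|t_2|$ and
\[
M\red S^1=\big(\{|t_1|^2=|t_2|^3\}\cup\{t_1t_2=0\}\big)\times S^1 .
\]
The finite level runs into the level at infinity along cusps.
\end{example}

\section{A slice theorem for arbitrary modular weights}\label{sec:slice}

Fix a point $p$ of depth $r$ and let $K$ be its stabilizer, which is compact. Choose a $K$-invariant splitting $\fg=\fk\oplus\fm$ and identify $\fk^*$ with $\fm^\circ$. Let $\fn\subset E_p$ be the kernel of the natural map $E_p\to T_pM$. It has basis $e_1,\dots,e_r$.

\subsection{Linear data at a point}

\begin{lemma}\label{le:lin}
There is an adapted chart $(t,x)$ centred at $p$ in which $K$ acts by signed permutations on $t$ and linearly on $x$. One can arrange that the $\partial_{x_l}$ span any given $K$-invariant complement of $\fn$ in $E_p$. In such a chart $\gamma$ and $\mu_0$ are $K$-equivariant, and for $\xi\in\fk$
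\begin{equation}\label{eq:k}
\xi_M(p)=0\ \text{ in }E_p,\qquad a_{ij}(\xi)=0,\qquad \mu_0^\xi(t,0)=\mu_0^\xi(p).
\end{equation}
\end{lemma}

\begin{proof}
Start with any adapted chart centred at $p$. Rescale the $t_i$ with $m_i=1$ so that $dt_i(p)$ has unit length for a $K$-invariant inner product. By \eqref{eq:change}, $K$ then acts on the $dt_i(p)$ through a representation $\rho$ by signed permutations. For $g\in K$, the $i$-th component of $\rho(g)^{-1}t\circ g$ has the form $t_i+t_i^{m_i}f$ and has differential $dt_i$ at $p$. The same holds for the average over $K$, which is equivariant and which we take as the new $t$. Complete it to a chart by a map $x$ with values in $\ker dt(p)$, made equivariant by averaging.

The $\partial_{x_l}$ span the common kernel of the forms $dt_i/t_i^{m_i}$. Any other invariant complement of $\fn$ is the common kernel of the forms $dt_i/t_i^{m_i}+dl_i$, for an equivariant linear map $x\mapsto\sum l_i(x)e_i$. The substitution $t_i\mapsto t_i+t_i^{m_i}l_i(x)$ is equivariant and adds $dl_i$ to $dt_i/t_i^{m_i}$ at $p$. This proves the second claim.

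The decomposition \eqref{eq:mu} is unique and $\ell_j(-t)=\pm\ell_j(t)$, so both of its terms are equivariant. For $\xi\in\fk$, the field $\xi_M$ is a linear vector field in $x$ alone. It vanishes on $\{x=0\}$ as a section of $E$, and hence so does $d\mu^\xi$. Separating the polar and the smooth part of $d\mu^\xi(t,0)=0$ gives \eqref{eq:k}.
\end{proof}

By \eqref{eq:k}, the map $\xi\mapsto\xi_M(p)\in E_p$ has kernel $\fk$. Its image, which we identify with $\fm$, meets $\fn$ trivially. Put
\[
U=\fm\oplus\fn\subset E_p,\qquad U_0=U\cap U^\omega,\qquad U^*=\fk^\circ\oplus\fn^* .
\]
Let $\flat:U\to U^*$ be the map $u\mapsto\omega(\cdot,u)|_U$. Choose
\begin{itemize}
\item a $K$-invariant complement $V$ of $U_0$ in $U^\omega$, the \textbf{symplectic slice};
\item a $K$-invariant complement $W$ of $\flat(U)$ in $U^*$.
\end{itemize}
We write elements of $W$ as $w=(\eta,s)$, with $\eta\in\fk^\circ$ and $s\in\fn^*$, and we put $s_i=s(e_i)$.

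The subspace $V$ is symplectic. The map $V^\omega\to U^*$, $e\mapsto\omega(\cdot,e)|_U$, is onto and has kernel $U_0$. As $\flat(U)$ is the annihilator of $U_0$, restriction gives $W\cong U_0^*$. So the preimage of $W$ in $V^\omega$ is symplectic and contains $U_0$ as a Lagrangian subspace. We identify $W$ with an invariant Lagrangian complement of $U_0$ in this preimage. Then
\begin{equation}\label{eq:witt}
E_p=U\oplus W\oplus V,\qquad \omega(u,w)=\langle w,u\rangle,\qquad \omega|_W=0,\qquad V^\omega=U\oplus W .
\end{equation}

\subsection{The slice theorem}
Let $\theta$ be the left-invariant Maurer--Cartan form of $G$.

\begin{theorem}[Slice theorem]\label{th:slice}
An invariant neighbourhood of $G\cdot p$ is equivariantly diffeomorphic to $G\times_KS$, where $S$ is a ball about the origin of $\R^r\times W\times V$. The diffeomorphism sends $p$ to $[e,0]$, makes the coordinates $t_i$ of $\R^r$ adapted, and gives
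\begin{equation}\label{eq:model}
\begin{gathered}
\omega=\Omega+\sum_{i=1}^r\frac{dt_i}{t_i^{m_i}}\wedge ds_i+\omega_V-d\langle F,\theta\rangle,\qquad \mu=\Ad^*_gF,\\
F(t,w,v)=\nu+\gamma(t)+\eta+\Phi(v).
\end{gathered}
\end{equation}
Here $\nu=\mu_0(p)$, and $\Omega$ is a closed $K$-invariant $E$-form in the variables $t$ alone. In particular $\Omega=0$ if $r\le1$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the tube.} Take the chart of Lemma \ref{le:lin} for the complement $\fm\oplus W\oplus V$, and identify the $x$-space with this complement. A small invariant ball $S\subset\R^r\times W\times V$ is transverse to the orbit and has complementary dimension. By \cite{Pa}, $G\times_KS\to M$ is an open embedding. The flows of the $\xi_M$ change $t_i$ by smooth multiples of $t_i^{m_i}$. So the coordinates $t_i$ of $S$ give adapted charts near $p$, and by translation on the whole tube.

Let $\omega_S$ and $\mu_S$ be the pull-backs of $\omega$ and $\mu$ to $S$. On $G\times S$ we have
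\begin{equation}\label{eq:tube}
\omega=\omega_S-d\langle\mu_S,\theta\rangle .
\end{equation}
Indeed, both sides are invariant under left translations and restrict to $\omega_S$ on $\{e\}\times S$. Both have contraction $d\langle\Ad_g^*\mu_S,\xi\rangle$ with the generator of $\xi\in\fg$.

\textbf{Step 2: the model.} Let $\Omega$ be the pull-back of $\omega_S$ by $(t,w,v)\mapsto(t,0,0)$. Denote by $(\omega',\mu')$ the right-hand sides in \eqref{eq:model}, and by $\omega_S'$ the sum of the first three terms of $\omega'$. By \eqref{eq:central}, $\omega'$ is a closed $E$-form on $G\times S$. The group $K_0$ fixes the $t_i$ and the $s_i$, while $\gamma$ and $\eta$ take values in $\fk^\circ$. So $\iota_{\xi_S}\omega_S'=dF^\xi$ for $\xi\in\fk$. As $F$ is equivariant, $\omega'$ descends to $G\times_KS$, and it has moment map $\mu'$.

The forms $\omega$ and $\omega'$ agree at $p$. On $U$ this follows from \eqref{eq:tube}, since both take the values $\langle\nu,[\xi,\zeta]\rangle$, $a_{im_i}(\xi)$ and $\Omega(e_i,e_j)$ on the pairs $(\xi,\zeta)$, $(\xi,e_i)$ and $(e_i,e_j)$. On the remaining pairs it follows from \eqref{eq:witt} and $d\Phi(0)=0$.

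\textbf{Step 3: a primitive.} The difference $\delta=\mu_S-F$ is smooth and vanishes at $p$. Let $h_u(t,w,v)=(t,uw,uv)$, let $\mathcal E$ be the Euler field of $W\times V$, and put
\[
\kappa_S=\int_0^1h_u^*\,\iota_{\mathcal E}(\omega_S-\omega_S')\,\frac{du}{u}.
\]
Since $h_u$ does not move $t$, this is an $E$-form. It is $K$-invariant and vanishes at $p$. We have $h_0^*(\omega_S-\omega_S')=0$, so $d\kappa_S=\omega_S-\omega_S'$. For $\xi\in\fk$, the last identity in \eqref{eq:k} says that $h_0^*\delta^\xi=0$, and hence
\[
\kappa_S(\xi_S)=-\int_0^1h_u^*\,\iota_{\mathcal E}d\delta^\xi\,\frac{du}{u}=-\delta^\xi .
\]
Thus $\kappa=\kappa_S-\langle\delta,\theta\rangle$ descends to an invariant $E$-form on $G\times_KS$. It vanishes along the orbit, and
\[
d\kappa=\omega-\omega',\qquad \kappa(\xi_M)=-(\mu-\mu')^\xi\quad(\xi\in\fg).
\]

\textbf{Final step.} By Step 2, the forms $\omega'+u\,d\kappa$, $0\le u\le1$, are non-degenerate on an invariant neighbourhood of the orbit. Apply Lemma \ref{le:moser} to them, with moment maps $\mu'+u(\mu-\mu')$. The field $X_u$ vanishes on the orbit, so its time-one flow exists on an invariant neighbourhood of it. This flow preserves the atlas and pulls $(\omega,\mu)$ back to $(\omega',\mu')$.
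\end{proof}

\subsection{The zero level in the model}
In the model, the poles of $\mu$ and the singularities caused by the stabilizer appear in separate factors.

\begin{prop}\label{pr:split}
Let $p\in\overline N$, and define
\[
T=\Big\{(t,w)\in\R^r\times W:\ \nu+\eta+\sum_{t_i\ne0}\gamma_i(t_i)\in\spn\{b_i:t_i=0\}\Big\}.
\]
\begin{enumerate}
\item Near $[p]$ we have $N/G=(T\times\Phi^{-1}(0))/K$ and $\overline N/G=(\overline T\times\Phi^{-1}(0))/K$.
\item At the points of $S$ where $\Phi(v)=0$ and $\eta\in A_p$, which include those of $\overline N$, the bracket of invariant functions is the sum of the bracket of $V$ and that of a bivector $\Pi$ on $\R^r\times W$. This bivector vanishes at $t=0$.
\item Let $r=1$. If $a_m\neq0$, then $W$ may be taken to be any invariant complement of $\R a_m$ in $\fk^\circ$, and then $\Pi=0$. If $a_m=0$, then $W=\fk^\circ\oplus\R$ and
\begin{equation}\label{eq:Pi}
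\Pi=t^m\big(\partial_t-\gamma'(t)\cdot\partial_\eta\big)\wedge\partial_s .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $N$ is invariant, it is enough to describe $N\cap S$. The regular part of $\mu$ at $(t,w,v)$ is $\nu+\eta+\sum_{t_i\ne0}\gamma_i(t_i)+\Phi(v)$. By \eqref{eq:closure} and \eqref{eq:k}, the $b_i$ and all these terms except the last lie in $\fk^\circ$. The last one lies in the complementary space $\fm^\circ$. This gives (1).

(2) At such a point $\nu+\eta+\Phi(v)\in A_p$, so $\langle F,d\theta\rangle=0$ by \eqref{eq:central}. The fibre of $E$ is $\fm\oplus\spn\{e_i\}\oplus W\oplus V$, and $d\Phi$ takes values in $\fm^\circ$. So on this fibre
\begin{equation}\label{eq:block}
\omega=\Big(\Omega+\sum_i\frac{dt_i}{t_i^{m_i}}\wedge ds_i-\langle d(\gamma+\eta)\wedge\theta\rangle\Big)+\omega_V .
\end{equation}
The form in brackets lives on the first three summands and depends only on $t$. Let $\Pi$ be the projection of its inverse to $\R^r\times W$. Differentials of invariant functions vanish on $\fm$, which gives the formula for the bracket. At $t=0$, differentials of functions on $\R^r\times W$ vanish on $U$. By \eqref{eq:witt}, $U$ is coisotropic in $U\oplus W$, so $\Pi=0$ there.

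(3) On $U$ we have $\omega|_\fm=0$ and $\omega(\xi,e_1)=a_m(\xi)$. If $a_m\ne0$, then $\flat(U)=\R a_m\oplus\fn^*$, which allows the stated choice of $W$. For this choice $s=0$ and $\fm$ is Lagrangian for the form in brackets, so $\Pi=0$. If $a_m=0$, then $\flat=0$ and $W=U^*$. The form in brackets is standard in the coframe $dt/t^m,\ ds,\ \theta,\ d(\gamma+\eta)$. The first two vectors of the dual frame are the two factors in \eqref{eq:Pi}, and the vectors dual to $\theta$ project to zero.
\end{proof}

The argument of the next lemma goes back to \cite{SL}.

\begin{lemma}\label{le:whitney}
Let $X\subset M/G$ be preserved by the Hamiltonian flows. Suppose that, in a slice at each of its points, $X$ has the form $(C\times\Phi^{-1}(0))/K$ for a $K$-submodule $C\subset\R^r\times W$. Then the connected components of the orbit types make $X$ a stratified Poisson space. The stratum through the origin of the model is $C^K\times V^K$.
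\end{lemma}

\begin{proof}
A point of the slice has the orbit type of the origin if and only if it is fixed by $K$, and $\Phi$ is invariant under translation by $V^K$. So the piece through the origin is $C^K\times V^K$, and all pieces are manifolds. In a Hilbert chart, the model is the product of $C^K\times V^K$ with a semialgebraic set. That set is divided into finitely many connected semialgebraic manifolds, one of which is the origin. This gives local finiteness. Condition (b) holds for a semialgebraic manifold over a point, and it survives the product with a vector space. Finally, the Hamiltonian flows preserve orbit types.
\end{proof}

\section{The $b^m$-Hamiltonian reduction}\label{sec:red}

In this section and the next, $(M,Z,\omega)$ is a $b^m$-symplectic manifold. The weights are then locally constant on $Z$, and the order is $G$-invariant. For $k\ge1$, let $X^{(k)}\subset M\red G$ be the image of the points of $N\cap Z$ of order $k$. Let $X^{(0)}$ be the remainder, which is the quotient of the ordinary zero level. Since $|\mu|\to\infty$ at points of positive order, $N$ is closed and each $X^{(k)}$ is open and closed in $M\red G$.

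\subsection{The reduction theorem}

\begin{theorem}[Reduction for arbitrary modular weights]\label{th:main}
For every proper $b^m$-Hamiltonian action of a Lie group $G$ on a $b^m$-symplectic manifold, the connected components of the orbit types make $M\red G$ a stratified Poisson space. Let $p\in N\cap Z$ have order $k$, stabilizer $K$ and symplectic slice $V$.
\begin{enumerate}
\item If $k=m$, then near $[p]$ the reduced space is isomorphic to $V\red K$. Thus $X^{(m)}$ is a stratified symplectic space.
\item If $0<k<m$, it is isomorphic to $\R^2\times V\red K$, with the zero bracket on $\R^2$. Thus every stratum of $X^{(k)}$ has constant corank two.
\item If $k=0$, it is isomorphic to $(\R^2,t^m\partial_t\wedge\partial_s)\times V\red K$. Thus every stratum of $X^{(0)}$ is $b^m$-symplectic, with critical set its (possibly empty) intersection with $Z/G$.
\end{enumerate}
\end{theorem}

\begin{proof}
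We compute the set $T$ of Proposition \ref{pr:split} near the origin. At a point of $N\setminus Z$ we have $r=0$, $\nu=0$ and $T=\{0\}$, which gives the classical model $V\red K$.

Let $p\in N\cap Z$, so that $\nu\in B_p$. As $K$ preserves the co-orientation, it fixes $t$, and therefore also $e_1$ and the weights. If $k\geq1$, then $|\gamma(t)|\to\infty$ as $t\to0$. Near the origin we then have
\[
T=\{(0,w):\eta\in\R a_k\}.
\]
For $k=m$, choose $W$ as in Proposition \ref{pr:split}(3). Then $T=\{0\}$. For $0<k<m$ we have $W=\fk^\circ\oplus\R$, so $T=\R a_k\oplus\R$ is a plane, on which $\Pi$ vanishes.

If $k=0$, then $\nu=0$ and $\gamma=0$. So $T=\{\eta=0\}$ is the $(t,s)$-plane, and $\Pi=t^m\partial_t\wedge\partial_s$ by \eqref{eq:Pi}. The functions $t$ of different models satisfy \eqref{eq:change}, so they define a $b^m$-structure on each stratum.

In all cases $T$ is a vector space on which $K$ acts trivially. The theorem now follows from Proposition \ref{pr:split} and Lemma \ref{le:whitney}.
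\end{proof}

If the action is locally free, then $K$ is finite and $V\red K=V/K$. In this case (1) gives the symplectic orbifold of \cite{MM}.

\begin{remark}
Every one of these models occurs. For (1) and (2), multiply Example \ref{ex:dense} or \ref{ex:mid} by $V$, and the group by $K$. For (3), let $K$ act on the second factor of $\R^2\times V$.
\end{remark}

\begin{remark}
Case (2) is a non-compact phenomenon, as one expects from \cite[Proposition 2.28]{BDM}. In fact, for $0<k<m$ no component of $X^{(k)}$ is compact. Since $a_m=0$, the restriction of $\mu_0$ to $Z$ is well defined there, and the equation $\mu_0=y\,a_k$ defines a function $y$ on $X^{(k)}$. In each local model $y$ is an affine coordinate on $\R^2$, so it has no local maximum.
\end{remark}

\subsection{The case of non-zero highest weight: reduction of a leaf}
The description by a leaf given in \cite{MM} and \cite[Theorem 8]{BDM} remains true in general. By Example \ref{ex:dense}, one must allow subgroups that are not closed.

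\begin{prop}\label{pr:leaf}
Let $Z'$ be a component of $Z$ with $a_m\ne0$, and let $L\subset Z'$ be any symplectic leaf. Its stabilizer $H$ is an immersed Lie subgroup of $G$ with Lie algebra $\fh=\ker a_m$. It acts properly on $L$ with moment map $\mu_0|_\fh$, and the inclusion of $L$ induces an isomorphism
\[
L\red H\cong(N\cap G\cdot Z')/G .
\]
\end{prop}

\begin{proof}
The leaves are tangent to the kernel of the one-form $\alpha=\iota_{e_1}\omega$ on $Z'$, and $\alpha(\xi_M)=-a_m(\xi)$. So the orbits are transverse to the leaves. The sets $G_0\cdot L$, as $L$ varies, are therefore open, and they partition $Z'$. Hence $G_0\cdot L=Z'$.

The group $H$ is the preimage of $L$ under an orbit map. By transversality it is a countable union of cosets of the connected subgroup with Lie algebra $\fh$, and so it is an immersed Lie subgroup. The map $\mu_0|_\fh$ is well defined on $Z'$ and is $H$-equivariant. For $\xi\in\fh$, the $E$-forms $d\mu^\xi$ and $d\mu_0^\xi$ agree along $Z'$. So $\mu_0|_\fh$ is a moment map on $L$, with zero level $N\cap L$.

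To prove properness, let $g_n\in H$ and suppose that $x_n\to x$ and $g_nx_n\to x'$ in $L$. Along a subsequence $g_n\to g$ in $G$, and $g\in H$ because $gx=x'$. Fix $\xi_0\notin\fh$ and write $g_n=g\exp(u_n\xi_0)h_n$, with $u_n\to0$ and $h_n\to e$ in $H$. Both $h_nx_n$ and $\exp(u_n\xi_0)h_nx_n$ converge to $x$ in $L$, so they eventually lie in one plaque. The generator of $\xi_0$ is transverse to that plaque, so $u_n=0$ for large $n$. Thus $g_n\to g$ in $H$.

The map $(N\cap L)/H\to(N\cap G\cdot Z')/G$ is onto because $G_0\cdot L=Z'$. It is injective because $G$ permutes the leaves. Take $p\in N\cap L$ and the model with $W\subset\fk^\circ$, so that $W\cong(\fh/\fk)^*$. There $\alpha=-\langle a_m,\theta\rangle$, so $S\cap Z\subset L$, and $H\times_K(S\cap Z)$ is open in $L$. By \eqref{eq:model}, its symplectic form is $\omega_V-d\langle\eta+\Phi(v),\theta\rangle$. This is the classical model for $H$. Both quotients are therefore identified near $[p]$ with the same $V\red K$, and the bijection is an isomorphism.
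\end{proof}

\section{Reduction at infinity as a limit}\label{sec:limit}

Let $Z'$ be a component of $Z$ of order $k\ge1$. Replacing $G$ by an open subgroup, we assume that $Z'$ is invariant. Its weights are then fixed by $G$. Patch the positively oriented functions $t$ of Theorem \ref{th:slice} with an invariant partition of unity. This gives an invariant adapted defining function $t$. With an invariant tubular projection, it identifies a neighbourhood of $Z'$ with an open subset of $\R\times Z'$, which we call the collar. For a small invariant neighbourhood $\mathcal U$ of $N\cap Z'$ and small $\tau\neq0$, put
\[
Y_0=(N\cap Z')/G,\qquad Y_\tau=\{x\in\mathcal U:\mu(x)=\gamma(\tau),\ \tau\,t(x)>0\}/G .
\]
For $\tau\ne0$ these are ordinary symplectic quotients, taken at levels that tend to infinity.

\begin{theorem}\label{th:limit}
Near a point of $Y_0$, the union $\bigcup_\tau Y_\tau\subset M/G$ is isomorphic to
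\[
\begin{array}{ll}
(\R_\tau,0)\times V\red K&\text{if }k=m,\\[2pt]
(\R^3_{\tau,y,s},\ \tau^{m-k}\,\partial_y\wedge\partial_s)\times V\red K\quad&\text{if }k<m,
\end{array}
\]
and the $Y_\tau$ are the fibres of $\tau$. So the reduced forms have a pole of order exactly $m-k$ at $\tau=0$.

If $k=m$ and $Y_0$ is compact, then for a suitable $\mathcal U$ and all small $\tau$, the stratified symplectic spaces $Y_\tau$ and $Y_0$ are isomorphic.
\end{theorem}

\begin{proof}
\textbf{Step 1: a change of variables.} Choose $\xi_0$ with $a_k(\xi_0)=1$. The function $h(t)=1/\langle\gamma'(t),\xi_0\rangle=t^k(1+O(t))$ is smooth near $0$. So is $h\gamma'$, whose value at $0$ is $a_k$. Let $\phi_z$ be the flow of $h\,\partial_t$. Then $\phi_z(\tau)$ is $\tau$ times a positive smooth function, and
\[
\Gamma(\tau,z):=\gamma(\phi_z(\tau))-\gamma(\tau)=\int_0^z(h\gamma')(\phi_u(\tau))\,du
\]
extends smoothly to $\tau=0$. It satisfies $\Gamma(0,z)=za_k$ and $\langle\Gamma,\xi_0\rangle=z$.

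\textbf{Step 2: the local statement.} Work in the model at $p\in N\cap Z'$. Averaging $\xi_0$ over $K$ does not change $h$, so we may assume that $K$ fixes $\xi_0$. As in Proposition \ref{pr:split}(1), a point of $S$ lies over $Y_\tau$ if and only if, for some $z$,
\[
\Phi(v)=0,\qquad t=\phi_z(\tau),\qquad \eta=-\nu-\Gamma(\tau,z).
\]
This includes the case $\tau=0$. These equations give $z=-\langle\nu+\eta,\xi_0\rangle$ and $\tau=\phi_{-z}(t)$. So the last two define a submanifold of $\R\times W$, which is fixed pointwise by $K$ and on which $\eta\in A_p$.

If $k=m$, take $W=\{\eta\in\fk^\circ:\eta(\xi_0)=0\}$. Then $z$ is constant, the submanifold is a curve with coordinate $\tau$, and $\Pi=0$. If $k<m$, the submanifold has coordinates $(\tau,z,s)$, and $\partial_z=h(t)(\partial_t-\gamma'(t)\cdot\partial_\eta)$. By \eqref{eq:Pi},
\[
\Pi=\frac{t^m}{h(t)}\,\partial_z\wedge\partial_s=\tau^{m-k}f(\tau,z)\,\partial_z\wedge\partial_s
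\]
with $f$ smooth and positive. It remains to put $y=\int dz/f$.

\textbf{Step 3: a family of symplectic manifolds.} Let $k=m$ and let $Y_0$ be compact. Take $\mathcal U=(-\varepsilon,\varepsilon)\times O$, where $O$ is an invariant open neighbourhood of $N\cap Z'$ in $Z'$. We choose it so that $\overline{\mathcal U}$ lies in the collar and is compact modulo $G$. Where $\mu_0$ lies in the span of the weights, it is constant along orbits. So there is an $R$ with $|\mu_0^{\xi_0}|\le R-1$ at all such points of $\overline{\mathcal U}$. On $P=(-R,R)\times O$ define, for small $\tau\ne0$,
\[
\Psi_\tau(z,x)=(\phi_z(\tau),x),\qquad\sigma_\tau=\Psi_\tau^*\omega,\qquad J_\tau=\Psi_\tau^*\mu-\gamma(\tau)=\Gamma(\tau,z)+\Psi_\tau^*\mu_0 .
\]
By the choice of $R$, the open embedding $\Psi_\tau$ identifies $J_\tau^{-1}(0)/G$ with $Y_\tau$.

Since $\Psi_\tau^*(dt/h)=dz$, both $\sigma_\tau$ and $J_\tau$ extend smoothly to $\tau=0$. The form $\sigma_0$ is obtained from $\omega$ along $Z'$ by replacing $dt/t^m$ with $dz$. So it is symplectic, and the projection $P\to Z'$ is a Poisson map. The zero level of $J_0=za_m+\mu_0$ is the graph of $z=-\mu_0^{\xi_0}$ over $N\cap Z'$. On each slice this function is smooth, and it is $K$-invariant once $\xi_0$ is averaged. Hence $J_0^{-1}(0)/G\cong Y_0$.

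\textbf{Final step.} For $\tau\ne0$ put $\beta_\tau=\partial_\tau\phi_z(\tau)\cdot\Psi_\tau^*(\iota_{\partial_t}\omega)$. This invariant one-form satisfies
\[
d\beta_\tau=\partial_\tau\sigma_\tau,\qquad \beta_\tau(\xi_P)=-\partial_\tau J^\xi_\tau-\langle\gamma'(\tau),\xi\rangle .
\]
The family $\tau^m\beta_\tau$ is smooth at $\tau=0$. By Taylor's formula, $\beta_\tau=\sum_{j=1}^m\tau^{-j}\beta^{(j)}+\kappa_\tau$, where the $\beta^{(j)}$ do not depend on $\tau$ and $\kappa_\tau$ is smooth and invariant. Now $\partial_\tau\sigma_\tau$ and $\partial_\tau J_\tau$ are smooth, while $\gamma'(\tau)=\sum_ja_j\tau^{-j}$ is purely polar. Comparing the smooth parts gives
\[
d\kappa_\tau=\partial_\tau\sigma_\tau,\qquad\kappa_\tau(\xi_P)=-\partial_\tau J_\tau^\xi .
\]
So Lemma \ref{le:moser} applies, with empty divisor. On the zero set of $J$ we have $|z|\le R-1$, and $J_0$ has no zeros over the boundary of $O$. For small $\varepsilon'$, the zero set of $J$ in $[-\varepsilon',\varepsilon']\times P$ is therefore compact modulo $G$. The Moser flow preserves this set, so near it the flow exists for all $|\tau|\le\varepsilon'$. It induces the isomorphisms $Y_0\cong Y_\tau$.
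\end{proof}

\section{Reduction for divisors with normal crossings}\label{sec:nc}

We return to a proper $b^m$-Hamiltonian action on a manifold with an arbitrary divisor. Branches may have different multiplicities, and the group may permute them or exchange their sides. Let $Z_{[r]}$ be the set of points of depth $r$. For $p\in Z_{[r]}$, let $a:\fn\to\fg^*$ be the map $e_i\mapsto a_{im_i}$, and put
\[
c(p)=\dim(B_p/\im a)+\dim\ker\big(\omega|_{\ker a}\big).
\]
For $r=1$ this number is $0$, $2$ and $1$ in the three cases of Theorem \ref{th:main}.

We use two facts on tame geometry. By Wilkie's theorem \cite{Wi}, the real exponential field $\R_{\exp}$ is o-minimal. In an o-minimal structure on the real field, for each finite $q$, any finite family of definable subsets of $\R^d$ admits a compatible finite Whitney stratification by connected definable $C^q$ submanifolds \cite{DM,Lo}.

\begin{theorem}[Reduction with normal crossings]\label{th:nc}
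\leavevmode
\begin{enumerate}
\item The connected components of the orbit types make $(N\cap Z_{[r]})/G$ a stratified Poisson space. Its local model at $[p]$ is $(C\times\Phi^{-1}(0))/K$. Here $C$ is a vector space of dimension $c(p)$ with the zero bracket, on which $K_0$ acts trivially. This space is stratified symplectic near $[p]$ if and only if $c(p)=0$.
\item If the highest weights at $p\in N$ are linearly independent, then the whole of $M\red G$ is isomorphic to $V\red K$ near $[p]$.
\item For arbitrary weights and every finite $q\ge2$, the space $\overline N/G$ has a canonical Whitney stratification by Poisson submanifolds of class $C^q$. We have $\overline N=N$ if the weights of each branch are proportional to one another, in particular if all multiplicities are $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\nu\in B_p$, so $T\cap\{t=0\}$ is the submodule $C=\{w\in W:\eta\in B_p\}$. The group $K_0$ acts trivially on $\fn^*$ and, by \eqref{eq:central}, on $B_p$. Proposition \ref{pr:split} and Lemma \ref{le:whitney} give the model and the stratification.

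To find $\dim C$, note that on $U=\fm\oplus\fn$
\[
\omega(\xi+n,\zeta+n')=\langle a(n'),\xi\rangle-\langle a(n),\zeta\rangle+\omega(n,n').
\]
So $\xi+n\in U_0$ if and only if $a(n)=0$ and $\langle a(\cdot),\xi\rangle=-\omega(n,\cdot)$ on $\fn$. For $n\in\ker a$, the last equation is solvable exactly when $\omega(n,\ker a)=0$. Its solutions then form an affine space of dimension $\dim\fm-\rk a$. Hence
\[
\dim W=\dim U_0=\dim\fm-\rk a+\dim\ker(\omega|_{\ker a}).
\]
The formula for $\omega$ also shows that $\flat(U)\subset B_p\oplus\fn^*$. So $W$ maps onto $\fk^\circ/B_p$, with kernel $C$, and $\dim C=c(p)$. The stabilizer of a generic point of $C$ acts trivially on $C$, so the stratum through such a point has corank $c(p)$. This proves the last assertion of (1).

(2) Here $b_i=a_{im_i}$ and $c(p)=0$. We have $\gamma_i(t_i)=\ell_{m_i}(t_i)(b_i+o(1))$ as $t_i\to0$. Let $t\ne0$ be small. Modulo $\spn\{b_i:t_i=0\}$, the norm of $\sum_{t_i\ne0}\gamma_i(t_i)$ is then at least a fixed positive multiple of $\max_{t_i\neq0}|\ell_{m_i}(t_i)|$. This tends to infinity as $t\to0$. So $T\subset\{t=0\}$ near the origin, and (2) follows from (1).

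(3) We use the canonical filtration of Whitney and Mather \cite{Mat}. Start with $F_d=\overline N/G$, where $d=\dim M$. Suppose that a closed set $F_j$ and manifolds $\Sigma_i$, $i>j$, have been defined. Let $\Sigma_j$ be the set of points having a neighbourhood in $F_j$ such that
\begin{itemize}
\item it is a $j$-dimensional $C^q$ submanifold of constant depth and orbit type;
\item every $\Sigma_i$ with $i>j$ satisfies condition (b) along it.
\end{itemize}
Put $F_{j-1}=F_j\setminus\Sigma_j$.

We claim that, in the Hilbert chart of each model of Theorem \ref{th:slice}, the set $F_j$ is definable in $\R_{\exp}$ and has dimension at most $j$. For $j=d$ this follows from Proposition \ref{pr:split}(1), because $T$ is defined by rational functions and logarithms and the chart is polynomial. Assume the claim down to $j$. The sets of given depth and orbit type are semialgebraic and finite in number, and for finite $q$ the two conditions above are first-order. So $\Sigma_j$ and $F_{j-1}$ are definable.

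Take a definable $C^q$ Whitney stratification compatible with $F_j$, the $\Sigma_i$ for $i>j$, the depth and the orbit type. A $j$-dimensional stratum $Q\subset F_j$ is open in $F_j$. The $i$-dimensional strata contained in $\Sigma_i$ have dense union in it and satisfy (b) along $Q$. By continuity of its tangent spaces, $\Sigma_i$ satisfies (b) along $Q$ too. Thus $Q\subset\Sigma_j$, so $\dim F_{j-1}\le j-1$, and the claim follows.

In particular $F_{-1}=\emptyset$. Definable sets have finitely many connected components, so the components of the $\Sigma_j$ form a locally finite partition, and hence a Whitney stratification. The construction involves no choices. The Hamiltonian flows of invariant functions preserve $\overline N$, the depth, the orbit type and the smooth structure of $M/G$, so they preserve the strata. The strata are therefore Poisson submanifolds.

Finally, if the weights of each branch are proportional, then $A_p=B_p$ for all $p$, and $N$ is closed by \eqref{eq:closure}.
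\end{proof}

\begin{remark}
In (2) it is not enough that every highest weight be non-zero, as Example \ref{ex:cusp} shows. The stratification in (3) may depend on $q$, and we do not know whether $C^\infty$ strata can always be found.
\end{remark}

\end{document}
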